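\documentclass{amsart}

\title[Stable splitting by surgery on circles]{Stable splitting of 4-manifolds\\ by surgery on circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\bdry}{\partial}
\newcommand{\diffeo}{\approx}
\newcommand{\longra}{\longrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}

\begin{document}

\begin{abstract}
Khan and Smith found a homological criterion for a prescribed 3-manifold to induce a prescribed amalgam decomposition of the fundamental group of a closed oriented 4-manifold, after connected sum with complex projective planes.
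We give a short proof.
The 3-manifold is inserted by cutting and pasting along an arbitrary bordism, and the fundamental group is repaired afterwards by surgery on circles.
The same construction yields their three criteria for stabilization by $S^2 \times S^2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about cutting a 4-manifold in the way that its fundamental group suggests, when one may first add standard simply connected summands.
Manifolds are smooth, oriented and, apart from universal covers, compact.
Diffeomorphisms preserve orientation.
The \textbf{stabilizations} and the \textbf{bistabilizations} of a 4-manifold $X$ are, respectively,
\[
X(r) ~:=~ X \# r(S^2 \times S^2) \qquad\text{and}\qquad X(a,b) ~:=~ X \# a\,\CP \# b\,\ol{\CP}.
\]

The model in dimension three is Kneser's conjecture, proved by Stallings \cite{Stallings}: free product decompositions of the fundamental group come from connected sums.
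In dimension four this fails \cite{KLT_counterexample}.
It holds after bistabilization, by Hillman \cite{Hillman}, and after stabilization, by Kreck--L\"uck--Teichner \cite{KLT}.
Khan and Smith \cite{KS} extended both results to amalgams over 3-manifold groups.
We reprove their four embedding theorems.

\subsection{Bistable results}

The following data are fixed throughout.
Let $G = G_- *_{G_0} G_+$ with $G_0 \subset G_\pm$.
Let $X$ be a connected closed 4-manifold, and let $c: X \longra BG$ be a $\pi_1$-isomorphism.
Let $X_0$ be a connected closed 3-manifold with fundamental group $G_0$.
We use the model
\[
BG ~=~ BG_- \;\cup\; BG_0 \times [-1,1] \;\cup\; BG_+,
\]
which $BG_0 = BG_0 \times \{0\}$ cuts into two mapping cylinders $B_\pm \simeq BG_\pm$.
The manifolds $X(r)$ and $X(a,b)$ map to $BG$ by collapsing onto $X$ and applying $c$.

A closed 4-manifold $Z$ with a $\pi_1$-isomorphism $f: Z \longra BG$ \textbf{splits along $X_0$} if $X_0$ has an incompressible embedding in $Z$ that induces the given amalgam.
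That is, $Z = Z_- \cup_{X_0} Z_+$ with $\bdry Z_- = X_0$, and for a suitable base path $f_\#$ maps $\pi_1 X_0$ and $\pi_1 Z_\pm$ isomorphically onto $G_0$ and $G_\pm$.
By asphericity, the last condition says that $f$ is homotopic to a map restricting to $\pi_1$-isomorphisms $X_0 \longra BG_0$ and $Z_\pm \longra B_\pm$.
The signs of Mayer--Vietoris boundary maps $\bdry$ are chosen to match the orientation convention $\bdry Z_- = X_0$.

\begin{thm}[{\cite[Theorem~1.1]{KS}}]\label{thm:main}
Some $X(a,b)$ splits along $X_0$ if and only if there is a $\pi_1$-isomorphism $d: X_0 \longra BG_0$ such that
\begin{equation}\label{eqn:main}
d_*[X_0] ~=~ \bdry c_*[X] ~\in~ H_3(G_0;\Z).
\end{equation}
\end{thm}

Hillman's theorem is the case $X_0 = S^3$, where \eqref{eqn:main} is automatic.

\subsection{Stable results}

For $X(r)$, the criterion depends on the second Stiefel--Whitney class.

\begin{thm}[{totally nonspin, \cite[Theorem~1.3]{KS}}]\label{thm:nonspin}
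Suppose the universal cover $\wt{X}$ is not spin.
Some $X(r)$ splits along $X_0$ if and only if some $\pi_1$-isomorphism $d: X_0 \longra BG_0$ satisfies \eqref{eqn:main}.
\end{thm}

\begin{thm}[{spinnable, \cite[Theorem~1.4]{KS}}]\label{thm:spin}
Suppose $X$ is spin.
Some $X(r)$ splits along $X_0$ if and only if there are a $\pi_1$-isomorphism $d: X_0 \longra BG_0$ and spin structures $s$ on $X$ and $t$ on $X_0$ such that
\begin{equation}\label{eqn:spin}
[X_0,t,d] ~=~ \bdry[X,s,c] ~\in~ \Omega_3^\Spin(BG_0).
\end{equation}
\end{thm}

For the last case, write $K := K(\Z/2,2)$ and fix a map $w_2: BSO \longra K$ representing the Stiefel--Whitney class.
If $\tau_P$ classifies the stable tangent bundle of a manifold $P$, then a spin structure on $P$ is a nulhomotopy of $w_2 \circ \tau_P$.

\begin{defn}
Fix a map $w: BG \longra K$.
A \textbf{$w$-structure} on a manifold $P$ with a map $f: P \longra BG$ is a homotopy $\mu$ from $w_2 \circ \tau_P$ to $w \circ f$.
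If $f$ is transverse to $BG_0$ and $\theta$ is a nulhomotopy of $w|BG_0$, then $\mu$ followed by $\theta$ is a spin structure $\mu * \theta$ on $f^{-1}(BG_0)$.
\end{defn}

For connected $P$, the Serre spectral sequence of $\wt{P} \to P \to B\pi_1 P$ gives an exact sequence
\begin{equation}\label{eqn:Serre}
0 \longra H^2(\pi_1 P;\Z/2) \longra H^2(P;\Z/2) \longra H^2(\wt{P};\Z/2).
\end{equation}
So if $\wt{X}$ is spin, then $(X,c)$ has a $w$-structure for some $w$.

\begin{thm}[{pre-spinnable, \cite[Theorem~1.7]{KS}}]\label{thm:prespin}
Suppose $\wt{X}$ is spin and $c$ is transverse to $BG_0$, with preimage $M$.
Fix any such $w$ and any $w$-structure $\eta$ on $(X,c)$.
Some $X(r)$ splits along $X_0$ if and only if there are a $\pi_1$-isomorphism $d: X_0 \longra BG_0$, a spin structure $t$ on $X_0$, and a nulhomotopy $\theta$ of $w|BG_0$ such that
\begin{equation}\label{eqn:prespin}
[X_0,t,d] ~=~ [M,\eta * \theta,c|M] ~\in~ \Omega_3^\Spin(BG_0).
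\end{equation}
\end{thm}

We now compare methods.
Following Hillman, Khan and Smith cut $X$ along $M = c^{-1}(BG_0)$ and insert two copies of a bordism $V$ from $M$ to $X_0$.
Most of their work ensures beforehand that this operation preserves the fundamental group.
They make $M$ connected and $\pi_1$-surjective over $BG_0$, using a finiteness theorem for $G_\pm$, handle exchanges and arc-chasing \cite[\S3]{KS}.
They then remove the 1- and 3-handles of $V$ by an equivariant Lickorish--Wallace theorem \cite[\S2]{KS}.

We keep their cut-and-paste operation and omit both preparations.
The resulting manifold may have too large a fundamental group, but surgery on a link $C$ missing $X_0$ corrects it.
Surgery on a second link $A$ undoes the effect of the 1-handles of $V$.
The two links can be placed in one 4-manifold, where each is nulhomotopic once the other has been surgered.
So surgery on both of them gives a manifold that differs from $X$, and also from a split manifold, only by $S^2$-bundle summands.

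Another route is that of \cite{KLT} for free products: build a split manifold in the right bordism class and quote Kreck's stable classification \cite[Theorem~C]{Kreck}.
Our Proposition~\ref{prop:middle} is the special case of that classification which the problem needs, and we prove it directly.
Its closest precedent is the handle proof of Kreck's theorem observed by Teichner (see \cite[end of \S4]{Kreck} and \cite[\S2]{KPT}).
That proof surgers the interior of a 5-dimensional bordism, trades away its 1- and 4-handles, and then passes to the middle level as in Wall \cite{Wall_simply}.
We also use the middle level, but leave the bordism as it is.
The choice of $A$ is Wallace's trick \cite{Wallace}, which appears with reference maps, one dimension lower, in \cite[\S2]{KS}.
Different surgeries on loops are also compared stably in \cite{Politarczyk}.

The proof of Theorem~\ref{thm:main} consists of \S\ref{sub:oriented}, \S\ref{sec:away}, and the first proof in \S\ref{sec:proofs}.
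It uses no result of \cite{KS} and no stable classification theorem.

\section{Surgery on a link and the middle level}

A manifold \textbf{over $BG$} is one equipped with a reference map to $BG$.
We write $\diffeo$ for a diffeomorphism that commutes with reference maps up to homotopy.
A closed 4-manifold $Z$ over $BG$ is \textbf{reduced} if it is connected and $\pi_1 Z \longra G$ is an isomorphism.
A \textbf{weak stabilization} of $Z$ is a manifold
\[
S ~\diffeo~ Z \# p(S^2 \times S^2) \# q(S^2 \tw S^2),
\]
where $S^2 \tw S^2$ is the nontrivial $S^2$-bundle over $S^2$.
Weak stabilization preserves the property of being reduced.
It also preserves splitting along $X_0$, since the sums can be formed away from $X_0$.

A \textbf{null link} $L \subset Z$ is a finite union of disjoint normally framed circles, each nulhomotopic in $BG$.
Write $Z_L$ for the result of surgery on $L$.
The reference map extends from the exterior of $L$ to $Z_L$, uniquely up to homotopy since $BG$ is aspherical.
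Up to $\diffeo$, an isotopy of $L$ does not change $Z_L$.
The manifold $Z_L$ is connected exactly when $Z$ is, and then $\pi_1 Z_L$ is the quotient of $\pi_1 Z$ by the normal closure of the components of $L$.
In particular, the two groups have the same image in $G$.
By general position, any two null links $L,L'$ can be made disjoint, and then
\begin{equation}\label{eqn:commute}
(Z_L)_{L'} ~=~ Z_{L \cup L'} ~=~ (Z_{L'})_L.
\end{equation}

\subsection{Oriented version}\label{sub:oriented}

The first lemma is standard; see \cite[\S5.2]{GS}.

\begin{lem}\label{lem:trivial}
If $Z$ is reduced and $L \subset Z$ is a null link, then $Z_L$ is a weak stabilization of $Z$.
\end{lem}

\begin{proof}
The components of $L$ are nulhomotopic in $Z$.
A generic homotopy of circles in a 4-manifold is an isotopy, so we may assume that they are standard circles in disjoint balls.
Surgery on the standard circle in $S^4 = S^1 \times D^3 \cup D^2 \times S^2$ gives $S^2 \times S^2$ for one framing and $S^2 \tw S^2$ for the other.
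\end{proof}

\begin{prop}\label{prop:middle}
Let $T$ be a bordism over $BG$ from $(X,c)$ to a 4-manifold $Y$, built on $X \times [0,1]$ from handles of index $1$, $2$ and $3$, in that order.
\begin{enumerate}
\item $Y$ is connected, and $\pi_1 Y \longra G$ is surjective.
\item If $C \subset Y$ is a null link with $Y_C$ reduced, then $X$ and $Y_C$ have a common weak stabilization.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X'$ be the level of $T$ just above the 1-handles, and $Z$ the level just above the 2-handles.
Let $L \subset X'$ consist of the attaching circles of the 2-handles, and $L^* \subset Y$ of the belt circles of the 3-handles.
These circles bound discs in $T$, so both links are null, and
\[
X'_L ~\diffeo~ Z ~\diffeo~ Y_{L^*}.
\]
Since $X'$ is connected and $\pi_1 X'$ maps onto $G$, statement (1) follows.

For each 1-handle, choose a circle in $X'$ that runs once over the handle and returns through the complement in $X$ of all the attaching balls.
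The fundamental group of this complement maps onto $G$, so the return path can be chosen to make the circle nulhomotopic in $BG$.
In general position and with any framings, these circles form a null link $A$.
A 2-handle cancels a 1-handle if its attaching circle meets the belt sphere transversely in one point \cite[\S4.2]{GS}.
So the 1-handles, followed by 2-handles along $A$, form a product bordism over $BG$.
Thus $X'_A \diffeo X$.

Move $A$ off $L$ and $C$ off $L^*$, so that both $A$ and $C$ become null links in $Z$.
By \eqref{eqn:commute} and Lemma~\ref{lem:trivial},
\[
Z_A ~\diffeo~ (X'_A)_L \qquad\text{and}\qquad Z_C ~\diffeo~ (Y_C)_{L^*}
\]
are weak stabilizations of $X$ and of $Y_C$, respectively.
In particular, both are reduced.
Make $A$ and $C$ disjoint in $Z$.
By Lemma~\ref{lem:trivial} again,
\[
S ~:=~ (Z_A)_C ~=~ (Z_C)_A
\]
is a weak stabilization of both $Z_A$ and $Z_C$, hence of both $X$ and $Y_C$.
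\end{proof}

\subsection{Nonspin and spin versions}

The next two lemmas remove the twisted summands.
They are needed only for Theorems~\ref{thm:nonspin}, \ref{thm:spin} and \ref{thm:prespin}.
The first is well known; compare \cite{Wall_diffeo} and \cite[\S5.2]{GS}.

\begin{lem}\label{lem:nonspin}
If $\wt{X}$ is not spin, then $X \# (S^2 \tw S^2) \diffeo X \# (S^2 \times S^2)$.
\end{lem}

\begin{proof}
By the Hurewicz theorem in $\wt{X}$, there is a map $\alpha: S^2 \longra X$ on which $w_2(X)$ is nonzero.
Take a standard circle $\gamma$ in a ball, shrink it to a point, sweep it over $\alpha$, and expand it back to $\gamma$.
Perturb this homotopy to an isotopy.
Its track $h: S^1 \times S^1 \longra X$ is homologous to $\alpha$.
The normal bundles of the moving circle form a bundle over the torus that is stably isomorphic to $h^* TX$, hence nontrivial.
So the isotopy interchanges the two framings of $\gamma$, and the two surgeries on $\gamma$ give the same result.
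\end{proof}

\begin{lem}\label{lem:spin}
In Proposition~\ref{prop:middle}(2), suppose that $T$ has a $w$-structure.
Then $C$ can be reframed so that some $X(r)$ is a weak stabilization of $Y_C$.
\end{lem}

\begin{proof}
The proof of Proposition~\ref{prop:middle} works for all framings of $A$ and $C$.
The level $Z$ inherits a $w$-structure from $T$.
The obstruction to extending it over a 2-handle attached along a component of $A \cup C$ lies in $\pi_2 K = \Z/2$.
Reframing the component changes the obstruction through the isomorphism $\pi_1 SO_3 \cong \pi_2 BSO \cong \pi_2 K$, as in \cite[Lemma~6.1]{KM}.
So we may choose the framings to give $S = Z_{A \cup C}$ a $w$-structure.
Then $w_2(S)$ is pulled back from the aspherical space $BG$, and therefore vanishes on all 2-spheres.
Now $S \diffeo X \# p(S^2 \times S^2) \# q(S^2 \tw S^2)$, and $S^2 \tw S^2$ contains a sphere of odd self-intersection.
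Hence $q=0$.
\end{proof}

\section{Surgery away from the hypersurface}\label{sec:away}

We use the normal form theorem for an amalgam along injective homomorphisms \cite[\S I.1.2]{Serre}, in the following form.
The two factors embed in the amalgam and meet in the common subgroup.
A product of two or more elements outside that subgroup, taken alternately from the two factors, lies in neither factor.

\begin{prop}\label{prop:repair}
Let $Y = Y_- \cup_{X_0} Y_+$ be a connected closed 4-manifold with $\bdry Y_- = X_0$.
Let $f: Y \longra BG$ be $\pi_1$-surjective.
Suppose that $f(Y_\pm) \subset B_\pm$ and that $f$ restricts to a $\pi_1$-isomorphism $X_0 \longra BG_0$.
Then there is a null link $C \subset Y - X_0$ such that, for all framings, $Y_C$ is reduced and splits along $X_0$.
\end{prop}

\begin{proof}
Both $Y_\pm$ are connected, since $Y$ and $X_0$ are.
Take the basepoint in $X_0$.
By van Kampen's theorem, $\pi_1 Y = \pi_1 Y_- *_{G_0} \pi_1 Y_+$.
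Let $H_\pm$ be the image and $N_\pm$ the kernel of $f_\#: \pi_1 Y_\pm \longra G_\pm$.

The groups $H_\pm$ contain $G_0$ and together generate $G$.
Write $g \in G_+$ as a shortest product of elements of $H_- \cup H_+$.
If there were two or more terms, they would alternate between $H_- - G_0$ and $H_+ - G_0$, contradicting the normal form theorem.
So $g$ lies in $H_+$ or in $H_- \cap G_+ = G_0 \subset H_+$.
Thus $H_+ = G_+$, and likewise $H_- = G_-$.

It follows that killing $N_- \cup N_+$ in $\pi_1 Y$ gives $G_- *_{G_0} G_+ = G$.
In other words, $N_- \cup N_+$ normally generates the kernel of $\pi_1 Y \longra G$.
Since $\pi_1 Y$ is finitely generated and $G \cong \pi_1 X$ is finitely presented, this kernel is the normal closure of finitely many elements.
Each of them is a finite product of conjugates of elements of $N_- \cup N_+$, so a finite subset of $N_- \cup N_+$ already normally generates the kernel.
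Represent this subset by disjoint circles in the interiors of the corresponding halves $Y_\pm$.
They form a null link $C$, and $Y_C$ is reduced.

Write $Y_C = Y'_- \cup_{X_0} Y'_+$.
Each circle is nulhomotopic in its own half $B_\pm$, so the reference map can be taken to restrict to $\pi_1$-surjections $Y'_\pm \longra B_\pm$.
The group $\pi_1 X_0$ injects into $G$, hence into both $\pi_1 Y'_\pm$.
So these two groups inject into their amalgam $\pi_1 Y_C \cong G$.
Therefore $\pi_1 Y'_\pm \longra G_\pm$ are isomorphisms.
\end{proof}

\section{Proofs of the splitting theorems}\label{sec:proofs}

Let $Z = Z_- \cup_N Z_+$ be a closed 4-manifold with $\bdry Z_- = N$, and let $f: Z \longra BG$ send $Z_\pm$ into $B_\pm$.
Naturality of the Mayer--Vietoris sequence gives
\begin{equation}\label{eqn:MV}
\bdry f_*[Z] ~=~ (f|N)_*[N] ~\in~ H_3(G_0;\Z).
\end{equation}
By pushing along the mapping cylinders $B_\pm$, we can homotope $f$ relative to $N$ so that it equals $(f|N) \times \id$ on a bicollar $N \times [-1,1]$ and sends the rest of $Z_\pm$ into $BG_\pm$.
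We then say that $f$ is in \textbf{product form}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The collapse $X(a,b) \longra X$ has degree one, so $[X(a,b)]$ maps to $c_*[X]$.
If $X(a,b)$ splits along $X_0$, then \eqref{eqn:MV} gives \eqref{eqn:main}.

Conversely, assume \eqref{eqn:main}.
Homotope $c$ so that its image meets both sides of $BG_0$, and so that its $[-1,1]$-coordinate is smooth near the zero set with $0$ as a regular value.
Then $M := c^{-1}(BG_0)$ is a nonempty closed 3-manifold, possibly disconnected, which cuts $X$ into $X_\pm := c^{-1}(B_\pm)$.
Put $c$ in product form.
By \eqref{eqn:MV}, we have $(c|M)_*[M] = d_*[X_0]$.

The map $\Omega_3^{SO}(BG_0) \longra H_3(G_0;\Z)$ is an isomorphism, by the bordism spectral sequence \cite{CF} and the vanishing of $\Omega_i^{SO}$ for $i=1,2,3$ \cite{Thom}.
So there is a bordism $e: V \longra BG_0$ from $(M,c|M)$ to $(X_0,d)$.
Taking the connected sum of its components, we may assume that $V$ is connected.
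Since both ends are nonempty, $V$ is built on $M$ from handles of index $1$, $2$ and $3$, in that order \cite[\S4.2]{GS}.

As in \cite[\S4]{KS}, glue along the bicollar of $M$ in $X \times \{1\}$ to form
\begin{equation}\label{eqn:T}
T ~:=~ X \times [0,1] \;\cup_{M \times [-1,1]}\; V \times [-1,1].
\end{equation}
Map $T$ to $BG$ by $c$ on the first piece and by $e \times \id$ on the second.
The product of a $k$-handle with $[-1,1]$ is a $k$-handle, so $T$ is a bordism of the kind considered in Proposition~\ref{prop:middle}.
Its upper boundary $Y$ is cut by $X_0 \times \{0\}$ into two halves $Y_\pm$, which are copies of $X_\pm \cup_M V$.
The reference map sends $Y_\pm$ into $B_\pm$ and restricts to $d$ on $X_0 = \bdry Y_-$.

By Proposition~\ref{prop:middle}(1), we may apply Proposition~\ref{prop:repair} to $Y$.
We get a null link $C$ such that $Y_C$ is reduced and splits along $X_0$.
By Proposition~\ref{prop:middle}(2), some
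\begin{equation}\label{eqn:S}
S ~\diffeo~ X \# p(S^2 \times S^2) \# q(S^2 \tw S^2)
\end{equation}
is a weak stabilization of $Y_C$.
So $S$ splits along $X_0$, and so does $S \# \CP$.
Finally, the diffeomorphisms $S^2 \tw S^2 \diffeo \CP \# \ol{\CP}$ and $(S^2 \times S^2) \# \CP \diffeo 2\,\CP \# \ol{\CP}$ of \cite{Wall_diffeo} give $S \# \CP \diffeo X(p+q+1,\,p+q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonspin}]
Necessity follows from \eqref{eqn:MV} as before.
For sufficiency, Lemma~\ref{lem:nonspin} identifies the split manifold \eqref{eqn:S} with $X(p+q)$.
\end{proof}

For the remaining two theorems, consider a closed 4-manifold $P$ with a map $f: P \longra BG$ transverse to $BG_0$ and a $w$-structure $\mu$.
Given a nulhomotopy $\theta$ of $w|BG_0$, write $N := f^{-1}(BG_0)$ and
\[
\bdry_\theta(P,f,\mu) ~:=~ [N,\mu * \theta,f|N] ~\in~ \Omega_3^\Spin(BG_0).
\]
The same construction applies to a bordism with $w$-structure, made transverse relative to its boundary.
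So $\bdry_\theta$ is invariant under such bordisms.
In particular, it is unchanged by a homotopy of $f$, with $\mu$ carried along.

\begin{proof}[Proof of Theorem~\ref{thm:prespin}: necessity of \eqref{eqn:prespin}]
Suppose $X(r)$ splits along $X_0$.
Put its reference map $f$ in product form, so that $f^{-1}(BG_0) = X_0$, and let $d := f|X_0$.
A bordism over $BG$ from $X$ to $X(r)$ is obtained by joining $r$ copies of $S^2 \times D^3$ to $X \times [0,1]$ with 1-handles.
Each copy is spin and has nulhomotopic reference map, so it has a $w$-structure.
Since $\pi_1 K = 0$, these structures and $\eta$ extend over the 1-handles.
Let $\mu$ be the resulting $w$-structure on $(X(r),f)$.

Restricting $\mu$ to $X_0$ shows that $d^* w = w_2(X_0)$, which vanishes because oriented 3-manifolds are spin.
By \eqref{eqn:Serre}, $d^*$ is injective on $H^2(G_0;\Z/2)$.
Hence $w|BG_0$ is nulhomotopic.
For any nulhomotopy $\theta$, put $t := \mu * \theta$.
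Then
\[
[X_0,t,d] ~=~ \bdry_\theta(X(r),f,\mu) ~=~ \bdry_\theta(X,c,\eta) ~=~ [M,\eta * \theta,c|M]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prespin}: sufficiency of \eqref{eqn:prespin}]
Follow the proof of Theorem~\ref{thm:main}.
The initial homotopy of $c$ does not change the right side of \eqref{eqn:prespin}.
So we may choose $V$ to have a spin structure $\sigma$ that restricts to $\eta * \theta$ on $M$.
Following $\sigma$ by the reverse $\ol{\theta}$ of $\theta$ gives a $w$-structure on $V$, whose restriction to $M$ is $\eta * \theta * \ol{\theta} \simeq \eta$.
The bordism $T$ of \eqref{eqn:T} deformation retracts to $X \cup_M V$, so it has a $w$-structure.
By Lemma~\ref{lem:spin}, for a suitable framing of $C$, some $X(r)$ is a weak stabilization of $Y_C$.
Since $Y_C$ splits along $X_0$ for all framings, so does $X(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
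Take $w$ and $\theta$ to be constant.
Then a $w$-structure is a spin structure, and $\bdry_\theta$ is the Mayer--Vietoris boundary in spin bordism.
So \eqref{eqn:spin} is \eqref{eqn:prespin} with $\eta = s$.
Both of the preceding proofs apply, since the proof of necessity allowed any choice of $\theta$.
\end{proof}

\end{document}
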